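\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand\Z{{\mathbb Z}}

\begin{document}
\title{Engel elements of Grigorchuk's group, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  Bartholdi proved, with the help of a computer, that the Engel elements
  of Grigorchuk's $2$-group are those of order at most $2$, and that the
  Gupta-Sidki group has no Engel element besides the identity.

  We prove both results by hand. The nilpotency of finite $p$-groups
  makes it unnecessary to calculate inside a branching subgroup, so very
  short words can be used. What remains is a table of fifteen quadruples
  for Grigorchuk's group, one of them due to Bludov, and a single line
  for the Gupta-Sidki group.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
The \emph{Engel words} are the iterated commutators
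\[E_0(g,h)=g,\qquad E_{k+1}(g,h)=[E_k(g,h),h],\]
where $[g,h]=g^{-1}g^h$ and $g^h=h^{-1}gh$. An element $h$ of a group $G$
is \emph{Engel} if for each $g\in G$ there is a $k$ with $E_k(g,h)=1$, and
$G$ is \emph{Engel} if all its elements are. Nilpotent groups, and in
particular finite $p$-groups, are Engel.

The first Grigorchuk group $G_0$, recalled in~\S\ref{ss:grigorchuk}, is an
infinite finitely generated $2$-group. All its finite quotients are
therefore Engel, and yet:
\begin{theorem}[Bartholdi~\cite{bartholdi}]\label{thm:1}
  The Engel elements of $G_0$ are the identity and the involutions. In
  particular, $G_0$ is not an Engel group.
\end{theorem}
We give a proof that needs no computer. The same method handles the
Gupta-Sidki group, see Theorem~\ref{thm:gs}.

The proof concerns the \emph{difference map} on $n$-tuples of group
elements,
\[\Delta(A_1,\dots,A_n)=(A_1^{-1}A_2,\,A_2^{-1}A_3,\,\dots,\,A_n^{-1}A_1).\]
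Call a tuple \emph{immortal} if no iterate of $\Delta$ sends it to
$(1,\dots,1)$. We show in~\S\ref{ss:criterion} that any immortal quadruple
in $G_0$ prevents all elements of order at least $4$ from being Engel, and
in~\S\ref{ss:proof} that $(1,1,d,ba)$ is immortal.

The use of $\Delta$ goes back to Bludov~\cite{bludov}, who announced that
the wreath product of $G_0$ with the dihedral group of order $8$ is not
Engel. His quadruple, as reported in~\cite{bartholdi}, is
$(1,d,ca,ab)=\Delta(1,1,d,ba)$. Bludov did not publish the example,
see~\cite{fnt}. Noce and Tortora~\cite{noce-tortora} refer to a written
proof of it, which I have not seen; the table in~\S\ref{ss:proof} was
computed independently and may well overlap with that proof.

To get from the wreath product to $G_0$ itself, Bartholdi
\cite{bartholdi,bartholdi2} uses a quadruple that lies in the branching
subgroup $K$ of $G_0$ and reappears among the states of its own iterates.
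It was found by a computer search, and its recurrence is verified in
\textsc{Gap}. Later work on Engel elements in branch
groups~\cite{noce-tortora,fnt} quotes Theorem~\ref{thm:1} from there.

Two observations let us dispense with the search and the machine. First,
the iterates of \emph{every} quadruple end up in $K^4$, because
$(G_0/K)\wr\Z/4$ is a finite $2$-group. So we are free to calculate with
short words outside $K$. Second, we may pass to states as soon as the four
entries agree on a letter, without waiting until they fix it. No word in
the resulting calculation has more than ten letters.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Automaton groups}\label{ss:automata}
We follow the notation of~\cite{bartholdi}. An automaton group $G$ acts
faithfully, on the right, on the set $X^*$ of words over a finite alphabet
$X$, and preserves their lengths. All we need to know is that every
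$g\in G$ has at every $v\in X^*$ a \emph{state} $g@v\in G$, characterized
by $(vw)^g=v^g\,w^{g@v}$ for all $w\in X^*$. Consequently
\begin{equation}\label{eq:states}
  (gh)@v=(g@v)(h@v^g),\qquad g^{-1}@v^g=(g@v)^{-1}.
\end{equation}

We write $v*g$ for the permutation of $X^*$ that sends $vw$ to $v\,w^g$
and fixes the words not beginning with $v$. A normal subgroup $K$ of finite
index in $G$ is called \emph{branching} if $v*g\in K$ for all $v\in X^*$
and $g\in K$.

\subsection{Grigorchuk's first group}\label{ss:grigorchuk}
Here $X=\{1,2\}$ and $G_0=\langle a,b,c,d\rangle$. The generator $a$
exchanges the two letters and has trivial states. The generators $b,c,d$
fix both letters, and their states are
\begin{equation}\label{eq:grigorchuk}
  (b,c,d)@1=(a,a,1),\qquad (b,c,d)@2=(c,d,b).
\end{equation}
The four generators are involutions, and $\{1,b,c,d\}$ is a Klein
four-group. We use two classical facts, for which see
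also~\cite[Chapter~VIII]{harpe}.

\begin{proposition}[\cite{grigorchuk}]\label{prop:torsion}
  The order of every element of $G_0$ is a power of $2$.
\end{proposition}

\begin{proposition}\label{prop:branch}
  The normal closure $K$ of $z=[a,b]$ in $G_0$ is a branching subgroup.
\end{proposition}
\begin{proof}
  We recall the argument. Modulo $K$ the element $b$ is central and $c=bd$,
  while $\langle a,d\rangle$ is a finite dihedral group. So $K$ has finite
  index.

  The element $z=abab$ fixes both letters and $z@2=ac$, so $K$ contains
  $[z,d]=2*[ac,b]=2*z^c$. The subgroup $\{g\in G_0:2*g\in K\}$ is normal,
  because $aba,d,b,c$ fix the letter $2$ and have states $a,b,c,d$ there.
  It contains $z^c$, and hence $K$. Finally $1*g=(2*g)^a$, and longer words
  $v$ follow by induction.\qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A criterion for the failure of the Engel property}\label{ss:criterion}
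Let $G$ be an automaton group. Tuples $A\in G^n$ are indexed by $\Z/n$,
and their states are taken entry by entry. The \emph{lifetime} $\ell(A)$ is
the least $k\ge0$ with $\Delta^kA=(1,\dots,1)$, or $\infty$ if $A$ is
immortal. Clearly $\ell(\Delta A)\le\ell(A)$, and the inequality is strict
if $0<\ell(A)<\infty$.

\begin{lemma}\label{lem:states}
  If all entries of $A\in G^n$ send the letter $x$ to the same letter $y$,
  then $\ell(A@x)\le\ell(A)$.
\end{lemma}
\begin{proof}
  Each $A_i^{-1}A_{i+1}$ fixes $y$, and by~\eqref{eq:states} its state at
  $y$ is $(A_i@x)^{-1}(A_{i+1}@x)$. Thus $\Delta(A@x)=(\Delta A)@y$.
  Repeating this with $y$ in place of $x$ gives
  $\Delta^k(A@x)=(\Delta^kA)@y$ for all $k\ge1$. The states of the identity
  are trivial, so the claim follows.\qed
\end{proof}

The second half of the next proof is Bartholdi's
construction~\cite[\S3]{bartholdi}, written as the embedding of a wreath
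product as in~\cite[\S2]{fnt}. The first half is what allows $A$ to lie
outside $K^n$.

\begin{lemma}\label{lem:criterion}
  Suppose that $G$ is a $p$-group with a branching subgroup $K$, and that
  $n>1$ is a power of $p$. If some $A\in G^n$ is immortal, then no element
  of $G$ of order at least $n$ is Engel.
\end{lemma}
\begin{proof}
  In the wreath product $(G/K)^n\rtimes\Z/n$, taking the commutator with
  the cyclic shift acts on $(G/K)^n$ as $\Delta$. This wreath product is a
  finite $p$-group, hence nilpotent, so some iterate of $A$ lies in $K^n$.
  That iterate is again immortal, and we may assume $A\in K^n$.

  Let $h\in G$ have order $m\ge n$. Then $m$ is a power of $p$, so $n$
  divides $m$. Choose a word $v$ moved by $h^{m/p}$; its orbit under $h$
  has length $m$. Define
  \[\iota\colon K^n\to G,\qquad
    \iota(B)=\prod_{i\in\Z/m}(v*B_i)^{h^{-i}},\]
  with the index of $B_i$ read modulo $n$. The $i$th factor moves only
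  words beginning with $v^{h^{-i}}$, and these $m$ prefixes are distinct
  and of equal length. So the factors have disjoint supports, and $\iota$
  is an injective homomorphism. Conjugating by $h$ and shifting the index,
  we get $\iota(B)^h=\iota(B_2,\dots,B_n,B_1)$, whence
  $[\iota(B),h]=\iota(\Delta B)$. Therefore
  $E_k(\iota(A),h)=\iota(\Delta^kA)\neq1$ for all $k$.\qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:1}}\label{ss:proof}
The case $h^2=1$ is standard. For any $g\in G_0$, the element $h$ inverts
$u=[g,h]$. Hence $E_{k+1}(g,h)=u^{(-2)^k}$, which is trivial for large $k$
by Proposition~\ref{prop:torsion}.

\begin{lemma}\label{lem:table}
  The quadruple $A=(1,1,d,ba)$ is immortal.
\end{lemma}
\begin{proof}
  In the following table, each row comes from the one above it by the
  operation shown on the left.
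  \[\setlength{\arraycolsep}{7pt}
  \begin{array}{c|llll}
    A      & 1          & 1          & d      & ba\\
    \Delta & 1          & d          & ca     & ab\\
    \Delta & d          & ba         & acab   & ba\\
    \Delta & ca         & abacab     & bacaba & ac\\ \hline
    @2     & d          & ada        & cac    & a\\
    \Delta & dada       & adacac     & caca   & ad\\
    \Delta & adadadacac & cacadacaca & acacad & dadada\\ \hline
    @2     & ca         & dabad      & ad     & 1\\
    \Delta & ababad     & dabadad    & da     & ca\\ \hline
    @2     & ac         & bab        & b      & d\\
    \Delta & cabab      & ba         & c      & dac\\
    \Delta & babada     & ad         & bac    & cababab\\ \hline
    @2     & cab        & 1          & ca     & daca\\
    \Delta & bac        & ca         & abaca  & acabab\\ \hline
    @1     & ad         & a          & ca     & dac\\ \hline
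    @2     & 1          & 1          & d      & ba
  \end{array}\]
  The only relations used are $a^2=1$ and those of the Klein group
  $\{1,b,c,d\}$. A word is inverted by reading it backwards. Its state at
  $x$ is found by reading it from left to right, starting with $x$ as the
  current letter: each $a$ switches the current letter and is dropped, and
  each of $b,c,d$ is replaced by its state~\eqref{eq:grigorchuk} at the
  current letter. For instance,
  $(adadadacac)@2=1\cdot b\cdot1\cdot d\cdot a=ca$.

  In each row just above a horizontal line, all four words contain an odd
  number of $a$'s, so they all exchange the letters $1$ and $2$.
  Lemma~\ref{lem:states} applies to these rows, and so the lifetime never
  increases down the table. If $\ell(A)$ were finite, it would drop at the
  first step, since $A\ne(1,1,1,1)$. But the last row is $A$ again.\qed
\end{proof}

By Propositions~\ref{prop:torsion} and~\ref{prop:branch} and
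Lemma~\ref{lem:table}, we may apply Lemma~\ref{lem:criterion} with $p=2$
and $n=4$. Every $h\in G_0$ with $h^2\ne1$ has order at least $4$, so it is
not Engel. Such elements exist, since $(ad)^2@2=b\neq1$. This proves
Theorem~\ref{thm:1}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Other examples}
The Gupta-Sidki group $\Gamma=\langle a,t\rangle$ acts on words over
$\{1,2,3\}$. The generator $a$ permutes the letters as the cycle $(1,2,3)$
and has trivial states, while $t$ fixes the letters and has states
$t@1=a$, $t@2=a^{-1}$, $t@3=t$. It is a $3$-group~\cite{gupta-sidki}, and
$[\Gamma,\Gamma]$ is a branching subgroup~\cite{bartholdi-grigorchuk}.

\begin{theorem}[Bartholdi~\cite{bartholdi}]\label{thm:gs}
  No non-trivial element of $\Gamma$ is Engel.
\end{theorem}
\begin{proof}
  Consider
  \[A=(t,\,at^{-1},\,a^{-1}),\quad
    \Delta A=(t^{-1}at^{-1},\,ta,\,at),\quad
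    (\Delta A)@2=(at^{-1},\,a^{-1},\,t).\]
  All entries of $\Delta A$ send $2$ to $3$. The last triple is a cyclic
  shift of $A$, so it has the same lifetime as $A$. By
  Lemma~\ref{lem:states} we get $\ell(A)\le\ell(\Delta A)$, and since $A$
  is non-trivial, it is immortal. Now apply Lemma~\ref{lem:criterion} with
  $p=n=3$.\qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Closing remarks}
I obtained the table by starting from Bludov's quadruple, applying $\Delta$
until the entries agreed on the first letter, and then following both
states, discarding those that died. It uses $\Delta$ nine times and
descends six levels, the same numbers as in Bartholdi's recurrence. I tried
a number of other short quadruples and found no shorter cycle, but I have
not proved that there is none.

The triple for $\Gamma$ came in the same way from $(1,a,t)$. It recurs, up
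to a cyclic shift, after one application of $\Delta$ and one level; the
triple in~\cite{bartholdi} takes four applications and three levels.

Finally, $\Delta(b,b,c,a)=(1,d,ca,ab)$. Thus $G_0$ has an immortal
quadruple whose entries are all generators.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
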